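\documentclass{amsart}
\usepackage{amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathbb R}

\begin{document}

\title[Explicit uniform embeddings into Hilbert space]
{Explicit uniform embeddings of hyperbolic groups into Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brodskiy and Sonkin proved that hyperbolic groups have Hilbert space
compression 1. We reprove their theorem, in its sharp form, from a
single formula for the embedding and one application of the thin
triangle condition. A similar formula handles finite dimensional
CAT(0) cubical complexes.
\end{abstract}

\maketitle

\section{Introduction}

Uniform embeddings entered geometric group theory through the work of
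Gromov~\cite{gro}.

\begin{defn}
The {\it dilatation} and the {\it compression} of a map $f$ from a
metric space $(X,d)$ to a Hilbert space $\HH$ are
$$\delta_f(t)=\sup_{d(x,y)\le t}\|f(x)-f(y)\|,\qquad
\rho_f(t)=\inf_{d(x,y)\ge t}\|f(x)-f(y)\|.$$
We call $f$ a {\it uniform embedding} if $\delta_f$ is finite
everywhere and $\rho_f(t)\to\infty$ as $t\to\infty$.
\end{defn}

Write $g\preceq h$ if $g(t)\le Ch(t)$ for some $C$ and all large $t$.
Following Guentner and Kaminker~\cite{gue-kam}, the {\it Hilbert space
compression} $R(G)$ of a finitely generated group is the supremum of
those $\alpha\le 1$ for which some uniform embedding of $G$ satisfies
$\rho_f(t)\succeq t^\alpha$. The main theorem of Brodskiy and
Sonkin~\cite{bro-son} gives every hyperbolic group a uniform embedding
with
\begin{equation}\label{rate}
\rho_f(t)\succeq\frac{t}{\sqrt{\ln t}\cdot\ln\ln t},
\end{equation}
so that $R(G)=1$. Their proof passes from the group to a real
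hyperbolic space by the Bonk--Schramm theorem~\cite{bonk}, then to a
product of trees, and only then to $\HH$.

Tessera~\cite{tes}, also using~\cite{bonk}, determined exactly which
lower bounds can be achieved for a non-elementary hyperbolic group. His
condition is the following.

\begin{defn}
An unbounded non-decreasing function $\rho\colon\RR_+\to\RR_+$ is {\it
admissible} if
$$\sum_{n\ge1}\frac{\rho(n)^2}{n^3}<\infty,\qquad\text{or
equivalently}\qquad
\sum_{k\ge0}\Big(\frac{\rho(2^k)}{2^k}\Big)^2<\infty.$$
\end{defn}

The two forms are equivalent by monotonicity, and the second shows that
$\rho(Ct)$ is admissible whenever $\rho(t)$ is. The right side
of~\eqref{rate}, made constant for $t\le16$, is admissible.

Two further proofs of the existence of such embeddings are known to us.
Gal~\cite{gal} builds them from covers of bounded multiplicity at all
scales; for hyperbolic groups one can take covers like those of
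Roe~\cite{roe}. The closest to ours is the direct proof of
Hume~\cite[Section~3]{hume}, which develops ideas of Tu~\cite{tu}. At
each dyadic scale, Hume averages the indicator functions of bundles of
geodesic segments heading to a base point. He controls these averages
by a stability lemma for geodesics and three norm estimates, and then
sums over the scales.

The embedding in Section~\ref{HypGroups} needs no covers, averages or
decomposition into scales. It has one coordinate for each vertex $z$,
namely
$$f_z(x)=\xi\big(d(x,z)+d(x,A_z)\big)-\xi\big(d(x,z)\big).$$
Here $\xi$ is a concave weight function, and $A_z$ consists of the
vertices whose geodesic to the base point stays away from $z$. Since
$f_z$ is made of distance functions, the Lipschitz bound does not use
hyperbolicity at all. Geodesics to a base point are the common tool
of~\cite{tu,roe,hume}, distances to sets are classical coordinates
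(used, for instance, in~\cite{gal}), and weights with square summable
increments come from~\cite{gue-kam,bro-son}. Our contribution is this
way of combining them, which we have not found in the literature.

The theorem of~\cite{bro-son} has a second assertion: every uniform
embedding of a non-elementary hyperbolic group satisfies
$\rho_f(t)\preceq t/\sqrt{\ln t}$. Read as an inequality for {\it all}
large $t$, as in the arXiv version, this is false, as
Tessera~\cite{tes} observed. We recall a counterexample at the end of
Section~\ref{HypGroups}. In Section~\ref{free} we prove the correct and
sharp statement, that $\rho_f$ is admissible. It gives the asserted
inequality at almost all scales, and at all large $t$ if $\rho_f(t)/t$
is non-increasing. The statement is Tessera's strengthening of
Bourgain's theorem on trees~\cite{bourg}. Our proof combines the
doubling argument of Kloeckner~\cite{klo} with averaging over a random
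walk, as in Lee, Naor and Peres~\cite{lnp}. It needs only a free
subsemigroup, which may be distorted.

Section~\ref{CAT(0)} treats the remaining results of~\cite{bro-son}, on
CAT(0) cubical complexes. As there and in Campbell and
Niblo~\cite{cam-nib}, the coordinates are indexed by hyperplanes. Both
papers weight a hyperplane by its position on a normal cube path. We
use the distance to a half-space instead, so the theory of normal cube
paths is not required.

\section{Uniform embeddings of free semigroups}\label{free}

Groups carry the left-invariant word metric of a finite symmetric
generating set $S$ containing the identity.

\begin{thm}\label{upper}
Suppose that two elements $a,b$ of a finitely generated group $G$
generate a free semigroup of rank two. Then the compression of every
uniform embedding $f\colon G\to\HH$ is admissible.
\end{thm}

\begin{proof}
Let $W_n\subset G$ be the set of the $2^n$ positive words of length $n$
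in $a,b$, and put
$$E_n=\sup_{g\in G}\;2^{-n}\sum_{u\in W_n}\|f(gu)-f(g)\|^2.$$
This is finite because $\delta_f$ is. Fix an integer $q$ with
$2^q\ge2|S|$. Let $r\ge1$ be an integer and $n=qr$, so that a ball of
radius $r$ has at most $|S|^r\le 2^n/2$ elements. For $g\in G$ and
$u,v\in W_n$, the parallelogram law gives
\begin{multline*}
\|f(guv)-f(g)\|^2+\|f(guv)-2f(gu)+f(g)\|^2\\
=2\|f(guv)-f(gu)\|^2+2\|f(gu)-f(g)\|^2.
\end{multline*}
Fix $g$ and $u$. If the second term on the left is less than
$\rho_f(r)^2/4$ for both $v$ and $v'$, then
$\|f(guv)-f(guv')\|<\rho_f(r)$, and hence $d(v,v')<r$. So that term is
at least $\rho_f(r)^2/4$ for at least half of all $v\in W_n$. Averaging
over $u,v$ and taking the supremum over $g$, we get
$E_{2n}+\rho_f(r)^2/8\le4E_n$, that is,
$$\frac1{32}\Big(\frac{\rho_f(r)}{r}\Big)^2\le
\frac{E_{qr}}{r^2}-\frac{E_{2qr}}{(2r)^2}.$$
Summed over $r=1,2,4,\dots$, the right side telescopes to at most
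$E_q$.
\end{proof}

\begin{cor}\label{log}
Let $G$ and $f$ be as in Theorem~\ref{upper}.
\begin{itemize}
\item[(1)] We have $\rho_f(t)\le t/\sqrt{\ln t}$ on $[2^{k-1},2^k]$ for
all $k\ge2$ outside a set $J$ with $\sum_{k\in J}1/k<\infty$.
\item[(2)] If $0\le\rho\preceq\rho_f$ and $\rho(t)/t$ is eventually
non-increasing, then $\rho(t)=o\big(t/\sqrt{\ln t}\big)$. In
particular, $\liminf_{t\to\infty}\rho_f(t)\sqrt{\ln t}/t=0$.
\end{itemize}
\end{cor}

\begin{proof}
The numbers $c_k=(\rho_f(2^k)/2^k)^2$ have a finite sum. If the
inequality in (1) fails somewhere on $[2^{k-1},2^k]$, then
$c_k\ge1/(4k)$. This proves (1).

In (2), for large $t$ we have $(\rho(t)/t)^2\le Cc_k$ whenever $\sqrt
t\le2^k\le t$. There are about $\frac12\log_2t$ such $k$, and the sum of
the corresponding $c_k$ tends to $0$. For the last claim, note that
$\rho(t)=t/\sqrt{\ln t}$ therefore cannot satisfy $\rho\preceq\rho_f$.
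\end{proof}

\section{Uniform embeddings of hyperbolic groups}\label{HypGroups}

We identify a connected graph with its vertex set, equipped with the
path metric. For an integer $\delta\ge0$, the graph is {\it
$\delta$-hyperbolic} if every vertex on a side of a geodesic triangle
lies within $\delta$ of a vertex on one of the other two sides. A group
is {\it hyperbolic} if its Cayley graph is $\delta$-hyperbolic for some
$\delta$, and {\it non-elementary} if moreover it is not virtually
cyclic.

We first choose the weights.

\begin{lem}\label{weights}
For every admissible $\rho$ there are numbers $w_0\ge w_1\ge\dots>0$
such that $\sum w_n^2<\infty$ and $3n^3w_n^2\ge\rho(n)^2$ for all
$n\ge1$.
\end{lem}

\begin{proof}
Put $w_n^2=\sum_{m\ge n}\rho(m)^2/m^4$ for $n\ge1$, and $w_0=w_1$. Then
$\sum_{n\ge1}w_n^2=\sum_{m\ge1}\rho(m)^2/m^3$, and
$w_n^2\ge\rho(n)^2\int_n^\infty s^{-4}\,ds=\rho(n)^2/(3n^3)$.
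\end{proof}

For the bound~\eqref{rate} one may simply take $w_n=1/(\sqrt{n\ln
n}\cdot\ln\ln n)$ for large $n$. Define the {\it weight function} by
$\xi(0)=0$ and $\xi(n)=w_0+\dots+w_{n-1}$. It is increasing, and
\begin{equation}\label{xi}
(j-i)\,w_j\le\xi(j)-\xi(i)\le(j-i)\,w_i\qquad\text{for }0\le i\le j.
\end{equation}

\begin{thm}\label{graph}
Let $X$ be a $\delta$-hyperbolic graph whose balls of radius $\delta$
have at most $B$ vertices. For every admissible $\rho$ there is a
Lipschitz map $f\colon X\to\ell^2(X)$ with $\rho_f\succeq\rho$.
\end{thm}

\begin{proof}
Choose a base vertex $O$ and, for each vertex $x$, a geodesic $[O,x]$.
Write $|x|=d(O,x)$. For each vertex $z$ with $|z|>\delta$, put
$$A_z=\{y\in X\mid d(z,[O,y])>\delta\}.$$
This set contains $O$. Let the $z$-coordinate of $f(x)$ be
$$f_z(x)=\xi\big(d(x,z)+d(x,A_z)\big)-\xi\big(d(x,z)\big),$$
and let the coordinates with $|z|\le\delta$ be zero.

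If $f_z(x)\ne0$, then $x\notin A_z$, so $z$ lies within $\delta$ of a
vertex of $[O,x]$. If also $d(x,z)=n$, the distance from that vertex to
$x$ is between $n-\delta$ and $n+\delta$. Thus $f(x)$ has finite
support, and
\begin{equation}\label{count}
\#\{z\mid f_z(x)\ne0,\ d(x,z)=n\}\le N:=(2\delta+1)B
\qquad\text{for all }n.
\end{equation}

We begin with the dilatation. Let $x,x'$ be adjacent, and for a given
$z$ put $m=\min\{d(x,z),d(x',z)\}$. When $x$ is replaced by $x'$, the
two arguments of $\xi$ in $f_z(x)$ change by at most $2$ and $1$
respectively, and all the arguments involved are at least $m$. So
$|f_z(x)-f_z(x')|\le3w_m$ by~\eqref{xi}. Apply~\eqref{count} to $x$ and
to $x'$, with $n=m$ and $n=m+1$: each value of $m$ occurs for at most
$4N$ of the coordinates that change. Hence
$$\|f(x)-f(x')\|^2\le36N\sum_{m\ge0}w_m^2,$$
and $f$ is Lipschitz.

We turn to the compression. Let $t=d(x,y)\ge8\delta+4$, where
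$|x|\ge|y|$ and hence $|x|\ge t/2$. For an integer $n$ with
$\delta<n<t/2-\delta$, let $z$ be the vertex of $[O,x]$ at distance $n$
from $x$. Then $|z|=|x|-n>\delta$. We claim that
$$y\in A_z\qquad\text{and}\qquad d(x,A_z)\ge n-\delta.$$
Indeed, if a vertex $p$ of $[O,y]$ were within $\delta$ of $z$, we would
have
$$d(p,y)=|y|-|p|\le|x|-|z|+\delta=n+\delta,$$
and so $t\le d(x,p)+d(p,y)\le2n+2\delta<t$. This proves the first
claim. For the second, let $u\in A_z$ and join $x$ to $u$ by a
geodesic. Since $z$ is not within $\delta$ of $[O,u]$, hyperbolicity
puts it within $\delta$ of this geodesic, and therefore $n\le
d(x,u)+\delta$.

It follows that $f_z(y)=0$, while by~\eqref{xi}
$$f_z(x)\ge\xi(2n-\delta)-\xi(n)\ge(n-\delta)\,w_t.$$
As $n$ varies, $n-\delta$ takes all the values $1,\dots,\lceil
t/4\rceil$. Consequently
$$\|f(x)-f(y)\|^2\ge w_t^2\sum_{j=1}^{\lceil t/4\rceil}j^2
\ge\frac{t^3w_t^2}{192}\ge\Big(\frac{\rho(t)}{24}\Big)^2.$$
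Since $\rho$ is non-decreasing, $\rho_f\succeq\rho$.
\end{proof}

The theorem applies to all trees, with $\delta=0$ and $B=1$. For groups
it gives the main result.

\begin{thm}\label{main}
Let $G$ be a hyperbolic group. For every admissible $\rho$, there is a
uniform embedding $f\colon G\to\ell^2(G)$ with $\rho_f\succeq\rho$. In
particular, there is one with
$$\rho_f(t)\succeq\frac{t}{\sqrt{\ln t}\cdot\ln\ln t},$$
and $R(G)=1$.

If $G$ is non-elementary, then the compression of every uniform
embedding of $G$ into Hilbert space is admissible and obeys the bounds
of Corollary~\ref{log}.
\end{thm}

\begin{proof}
For the first part, apply Theorem~\ref{graph} to the Cayley graph, with
$B=|S|^\delta$. For the second, recall that a non-elementary hyperbolic
group contains a free group of rank two
(\cite{GroHyp}; see~\cite[Chapter~8]{ghys}), and apply
Theorem~\ref{upper} and Corollary~\ref{log}.
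\end{proof}

The exceptional scales in Corollary~\ref{log} do occur. Let
$t_k=2^{k^4}$ for $k\ge1$, and put $\rho(t)=t_k/k$ on $[t_k,t_{k+1})$
and $\rho(t)=0$ for $t<2$. The powers of two in $[t_k,t_{k+1})$
contribute at most $4/(3k^2)$ to $\sum_j(\rho(2^j)/2^j)^2$, so $\rho$ is
admissible. But $\rho(t_k)\sqrt{\ln t_k}/t_k=k\sqrt{\ln2}$ is unbounded.
By Theorem~\ref{main}, every non-elementary hyperbolic group thus has a
uniform embedding for which $\rho_f(t)\preceq t/\sqrt{\ln t}$ fails.

\section{Uniform embeddings of CAT(0) cubical complexes}\label{CAT(0)}

Let $K$ be a CAT(0) cubical complex of finite dimension $N\ge1$, and
let $d_1$ be the edge-path metric on its vertex set $K^{(0)}$. We use
the following basic facts (see~\cite{sag} and~\cite{cam-nib}).
\begin{itemize}
\item Each hyperplane divides $K^{(0)}$ into two {\it half-spaces}, and
$d_1(x,y)$ is the number of hyperplanes separating $x$ from $y$. In
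particular, exactly one hyperplane separates the ends of an edge.
\item Two hyperplanes {\it cross} if each half-space of one meets each
half-space of the other. A family of pairwise crossing hyperplanes has
at most $N$ members.
\item The inclusion of $(K^{(0)},d_1)$ in $K$ is a quasi-isometry.
\end{itemize}

\begin{thm}\label{complex}
For every admissible $\rho$, a finite dimensional CAT(0) cubical
complex $K$ has a uniform embedding $f$ into Hilbert space with
$\rho_f\succeq\rho$. In particular, it has one
satisfying~\eqref{rate}.
\end{thm}

\begin{proof}
The existence of such an embedding for all admissible $\rho$ passes to
quasi-isometric spaces: compose the quasi-isometry with the embedding
for $\rho(Ct)$, where $C$ is large. So we may work with
$(K^{(0)},d_1)$. Choose a base vertex $O$, and for each hyperplane $h$
let $A_h$ be the half-space of $h$ containing $O$. With $w_n$ and $\xi$
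as in Section~\ref{HypGroups}, let $f(x)$ have the coordinates
$$f_h(x)=\xi\big(d_1(x,A_h)\big).$$
Only the $d_1(O,x)$ hyperplanes separating $x$ from $O$ give non-zero
coordinates.

The role of~\eqref{count} is played by the standard observation that
\begin{equation}\label{count2}
\#\{h\mid d_1(x,A_h)=n\}\le N\qquad\text{for all }n\ge1.
\end{equation}
To see this, let $h\ne k$ be two such hyperplanes. Then $O$ lies in
both $A_h$ and $A_k$, and $x$ lies in neither. Let $uv$ be the last
edge of a shortest path from $x$ to $A_h$, with $v\in A_h$. As
$d_1(x,u)=n-1$, the vertex $u$ lies in neither half-space. So $h$
separates $u$ from $v$, hence $k$ does not, and $v\in A_h\setminus A_k$.
By symmetry $A_k\setminus A_h$ is also non-empty. Thus $h$ and $k$
cross, which proves~\eqref{count2}.

Let $x,x'$ be adjacent. If $f_h(x)\ne f_h(x')$, then the distances from
$x$ and $x'$ to $A_h$ are $m$ and $m+1$ in some order, for some
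$m\ge0$, and $|f_h(x)-f_h(x')|=w_m$. By~\eqref{count2} each $m$ occurs
at most $2N$ times. So $\|f(x)-f(x')\|^2\le2N\sum w_m^2$, and $f$ is
Lipschitz.

Now let $t=d_1(x,y)\ge1$. After exchanging $x$ and $y$ if necessary, at
least $t/2$ hyperplanes $h$ satisfy $y\in A_h$ and $x\notin A_h$. For
these, $f_h(y)=0$ and $1\le d_1(x,A_h)\le t$. By~\eqref{count2}, at most
$t/4$ of them have $d_1(x,A_h)\le t/(4N)$. Each of the others has
$f_h(x)\ge tw_t/(4N)$ by~\eqref{xi}. Therefore
$$\|f(x)-f(y)\|^2\ge\frac t4\Big(\frac{tw_t}{4N}\Big)^2
\ge\frac{\rho(t)^2}{192N^2},$$
and $\rho_f\succeq\rho$.
\end{proof}

\begin{thm}
Let $G$ act properly and cocompactly on a finite dimensional CAT(0)
cubical complex. For every admissible $\rho$, there is a uniform
embedding $f$ of $G$ into Hilbert space with $\rho_f\succeq\rho$.

Assume also that the finite subgroups of $G$ have bounded order. Then
either $G$ embeds quasi-isometrically into Hilbert space, or the
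compression of each of its uniform embeddings is admissible and obeys
the bounds of Corollary~\ref{log}.
\end{thm}

\begin{proof}
By the \v Svarc--Milnor lemma~\cite[I.8.19]{BH}, $G$ is finitely
generated and quasi-isometric to the complex, so the first part follows
from Theorem~\ref{complex}. Under the additional assumption, the Tits
alternative of Sageev and Wise~\cite{sag-wise} says that $G$ either is
virtually abelian or contains a free group of rank two. In the first
case $G$ is quasi-isometric to a Euclidean space. In the second,
Theorem~\ref{upper} and Corollary~\ref{log} apply.
\end{proof}

\end{document}
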